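\documentclass[a4paper, 12pt]{amsart}

\usepackage[a4paper, margin=2cm]{geometry}
\usepackage{amsmath, amssymb, enumitem, hyperref}

\newtheorem{customthm}{Theorem}
\newenvironment{numthm}[1]{\renewcommand\thecustomthm{#1}\customthm}{\endcustomthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{qn*}{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Age}{Age}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\St}{St}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\UQ}{\mathbb{U}_{\mathbb{Q}}}
\newcommand{\sub}{\subseteq}
\newcommand{\emp}{\varnothing}
\newcommand{\fin}{\subseteq_{\mathrm{fin}}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Fr}{Fra\"{i}ss\'{e} }
\newcommand{\Ka}{Kat\v{e}tov }

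\title{Embeddings into the generic poset with prescribed stabiliser}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a countably infinite poset and let $G$ be a closed subgroup of $S_\infty$. We show that for every continuous action of $G$ on $A$, faithful or not, the generic poset contains continuum many non-conjugate copies of $A$ whose setwise stabiliser is exactly $G$, acting in the given way. The same holds for the rational Urysohn space and for all non-trivial transitive structures with free amalgamation. A version for generic order expansions of the latter confirms a conjecture of Kwiatkowska, Sullivan and Winkel.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a \emph{\Fr structure}, that is, a countably infinite ultrahomogeneous structure, and let $f : A \to M$ be an embedding. The setwise stabiliser $\Aut(M)_{\{f(A)\}}$ is a closed subgroup of $\Aut(M)$, and it acts continuously on $A$. In the terminology of \cite{KSW25}, the embedding is \emph{uniquely extensive} if the resulting homomorphism $\Aut(M)_{\{f(A)\}} \to \Aut(A)$ is bijective. For a fixed infinite $A$, one can ask more generally:
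\begin{itemize}
    \item Which subgroups of $\Aut(A)$ occur as the image of this homomorphism, and which groups occur as its kernel?
    \item Can the whole homomorphism be specified in advance?
\end{itemize}

Let $G$ be a closed subgroup of $S_\infty$. By a \emph{$G$-structure} we mean a countable structure $A$ with a continuous homomorphism $G \to \Aut(A)$; equivalently, $G$ acts by automorphisms and all point stabilisers are open. The action need not be faithful. We say that $f : A \to M$ \emph{realises} the action if there is an isomorphism of topological groups
\[ \theta : G \to \Aut(M)_{\{f(A)\}} \quad\text{with}\quad \theta(g)(f(a)) = f(ga) \text{ for all } g \in G,\ a \in A. \]
Two embeddings are \emph{conjugate} if an automorphism of $M$ carries the image of one onto the image of the other.

Uniquely extensive embeddings of all infinite substructures were constructed by Henson for the random graph (\cite{Hen71}), by Jaligot for the random tournament (\cite{Jal07}), and by Bilge and Jaligot for the generic $K_n$-free graphs (\cite{BJ12}). The last two papers also obtain continuum many conjugacy classes. Bilge (\cite{Bil12}) treated all non-trivial transitive free amalgamation structures in a finite relational language. Kwiatkowska, Sullivan and Winkel treated the generic ordered graph (\cite[Proposition 6.1]{KSW27}) and the \emph{generic poset}, the \Fr limit of the finite posets (\cite[Theorem 5.1]{KSW25}). In a related direction, Melleray (\cite{Mel06}) proved that each Polish group is the stabiliser of some closed subset of the complete Urysohn space. There the subset is built from the group.

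Our main theorem says that in the generic poset, the subposet, the group and the action can all be chosen freely.

\begin{numthm}{\ref{t: poset}}
    Let $M$ be the generic poset, let $G$ be a closed subgroup of $S_\infty$, and let $A$ be an infinite $G$-poset. Then there are $2^{\aleph_0}$ pairwise non-conjugate embeddings $A \to M$ with coinfinite image, each realising the action of $G$ on $A$.
\end{numthm}

Every embedding realises an action of this kind, so the theorem answers the two questions above completely. The number $2^{\aleph_0}$ is the largest possible. The theorem of \cite{KSW25} is the existence of one such embedding for $G = \Aut(A)$. Other choices of $G$ give the following, for every countably infinite poset $A$.
\begin{itemize}
    \item For each closed or countable subgroup $H \leq \Aut(A)$, there is a copy of $A$ for which the automorphisms extending to $M$ are exactly those in $H$, and each of them extends uniquely. (Take $G = H$, with the discrete topology in the countable case.)
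    \item For each closed $K \leq S_\infty$, there is a copy of $A$ whose automorphisms all extend to $M$ and whose pointwise stabiliser is $K$. (Take $G = \Aut(A) \times K$.)
\end{itemize}
Remark \ref{r: sharp} shows that $A$ must be infinite, and that unique extension cannot be obtained for self-embeddings in place of automorphisms.

The generic poset is one of the standard examples of a structure with a (local) stationary independence relation in the sense of \cite{TZ13}. We prove the same result for two others.

\begin{numthm}{\ref{t: metric}}
    Theorem \ref{t: poset} holds with the rational Urysohn space in place of the generic poset, and rational metric spaces in place of posets.
\end{numthm}

To our knowledge, even the case $G = \Aut(A)$ of this is new. In the next statement, \emph{non-trivial} means that some relation holds of a non-constant tuple, and $M^<$ is the \Fr limit of the class of linearly ordered members of $\Age(M)$.

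\begin{numthm}{\ref{t: free}}
    Let $M$ be a non-trivial transitive \Fr structure with free amalgamation in a countable relational language.
    \begin{enumerate}[label=(\roman*)]
        \item The conclusion of Theorem \ref{t: poset} holds for $M$, for every closed $G \leq S_\infty$ and every infinite $G$-structure $A$ embeddable in $M$.
        \item It holds for $M^<$, for every closed group $G$ of automorphisms of a countably infinite linear order and every infinite $G$-structure $A$ embeddable in $M^<$.
    \end{enumerate}
\end{numthm}

The restriction on $G$ in (ii) is necessary, since every closed subgroup of $\Aut(M^<)$ satisfies it. It is also satisfied by $G = \Aut(A)$. So every infinite substructure of $M^<$ has a uniquely extensive embedding into $M^<$. This confirms the conjecture of Kwiatkowska, Sullivan and Winkel stated in the introduction of \cite{KSW25} (see also \cite[Section 6]{KSW27}), and does so without assuming that the language is finite.

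\subsection*{Comparison with previous results}

All three of our constructions are equivariant towers of one-point extensions, in the tradition of \cite{Kat88}, \cite{Usp90}, \cite{KM17}. For posets we take two ideas from \cite{KSW25}. One is the invariant set of Lemma \ref{l: U}. The other is to attach an antichain above this set and to recognise the antichain by minimality.

After that the arguments differ. In \cite{KSW25}, each new orbit above the antichain is labelled by a moiety of the antichain. The labels must respect the order, and this requires an auxiliary \Fr limit and a careful choice of witnesses. We place no restriction on witnesses and do not label them. Instead we add separate \emph{code points}, which are maximal at the moment they are added. Each code point is the supremum of its own infinite set, and together they suffice to determine an automorphism. This gives a short proof which does not use the action on $A$ to distinguish elements of $G$, and so it applies to arbitrary actions.

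For metric spaces we follow Henson's strategy of making each layer of the tower invariant. For free amalgamation we use the device of Bilge and Jaligot: an auxiliary structure is recognised as the set of points unrelated to $A$. Ordering new points by means of extra labels is an idea from \cite{KSW27}.

\subsection*{Structure of the paper and general proof outline}

In Section \ref{s: graphs} we represent $G$ as the automorphism group of a graph $\Gamma$. In each case we then attach a copy of $\Gamma$ to $A$ and extend the result to a $G$-structure $P \cong M$. We arrange that $\Gamma$ can be recovered from the pair $(P, A)$, and that an automorphism of this pair is determined by its action on $\Gamma$. Sections \ref{s: U} and \ref{s: main} carry this out for posets. Sections \ref{s: metric} and \ref{s: free} prove the other two theorems and depend only on Section \ref{s: graphs}.

\subsection*{Future directions}

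The way we attach $\Gamma$ to $A$ is specific to each class, and we have not found an argument that uses only independence. We leave the following open.

\begin{qn*}
    Let $M$ be a primitive relational \Fr structure with strong amalgamation and a stationary independence relation, and suppose $\Aut(M) \neq \Sym(M)$. Does Theorem \ref{t: poset} hold for $M$?
\end{qn*}

\section{Coding graphs} \label{s: graphs}

\textbf{Throughout, $G$ is a closed subgroup of $\Sym(\Omega)$, where $\Omega$ is countably infinite.} We write $\St(x)$ for the stabiliser in $G$ of a point $x$.

\begin{defn}
    Let $Y = \Omega \sqcup \Omega^{<\omega}$, with $G$ acting coordinatewise on tuples. Let $X = Y \times \N$, with $g(y, i) = (gy, i)$.
\end{defn}

The groups $\St(y)$, $y \in Y$, form a neighbourhood basis of the identity in $G$.

\begin{lem} \label{l: cover}
    For each non-empty $G$-set $B$ there are an invariant set $X' \sub X$ and an equivariant surjection $\pi : X' \to B$.
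\end{lem}
\begin{proof}
    Let $b_0, b_1, \ldots$ represent the orbits on $B$. Choose $y_i \in Y$ with $\St(y_i) \sub \St(b_i)$, and put $\pi(gy_i, i) = gb_i$.
\end{proof}

\begin{defn}
    A \emph{coding graph} is a $G$-invariant graph $\Gamma$ on $X$ such that every vertex has infinite degree and every automorphism of $\Gamma$ is induced by an element of $G$.
\end{defn}

The next lemma is a variant of the standard interpretation of structures in graphs (see \cite[Section 5.5]{Hod93}).

\begin{lem} \label{l: graphs}
    There are $2^{\aleph_0}$ pairwise non-isomorphic coding graphs.
\end{lem}
\begin{proof}
    Let $L$ be an infinite set of positive integers. Partition it into infinite sets $L_O$, one for each orbit $O$ of $G$ on $Y$. Identify $y \in Y$ with $(y, 0)$, and define a graph $\Delta$ on $X$ as follows.
    \begin{itemize}
        \item For $t \in \Omega^{<\omega}$ and $\alpha \in \Omega$, join the tuple $t^\frown\alpha$ to $t$ and to $\alpha$.
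        \item For $y \in O$, divide $\{y\} \times (\N \setminus \{0\})$ into paths, one with $l$ vertices for each $l \in L_O$, in a way depending only on $O$. Join one end of each path to $y$.
    \end{itemize}
    This graph is $G$-invariant. Its vertices of infinite degree are the elements of $Y$, and deleting them leaves exactly the paths. So the isomorphism type of $\Delta$ determines $L$.

    Let $h \in \Aut(\Delta)$. Then $h$ preserves $Y$, and by considering the lengths of the attached paths we see that it preserves each orbit $O$. In particular it preserves $\Omega$ and the lengths of tuples. The tuple $t^\frown\alpha$ has exactly one neighbour in $\Omega$ and exactly one among shorter tuples. By induction on length, $h$ therefore acts on tuples coordinatewise through $h|_\Omega$. Since each tuple stays in its orbit and $G$ is closed, $h|_\Omega$ is an element $g$ of $G$. Now $g^{-1}h$ fixes $Y$ pointwise, and it fixes the remaining vertices because the paths at any one vertex have distinct lengths.

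    Each vertex of $\Delta$ has infinitely many non-neighbours, so the complement of $\Delta$ is a coding graph. Now let $L$ vary.
\end{proof}

All three theorems will be proved by checking the following criterion.

\begin{lem} \label{l: criterion}
    Let $M$ be a \Fr structure and $A$ a $G$-structure. Suppose that for each coding graph $\Gamma$ there is a $G$-structure $P \cong M$, containing $A$ as a coinfinite $G$-substructure, such that:
    \begin{enumerate}[label=(R\arabic*)]
        \item for each $x \in X$ there is $w \in P$ with $\St(w) \sub \St(x)$;
        \item every automorphism of $P$ preserving $A$ setwise is induced by an element of $G$;
        \item the isomorphism type of the pair $(P, A)$ determines that of $\Gamma$.
    \end{enumerate}
    Then there are $2^{\aleph_0}$ pairwise non-conjugate embeddings $A \to M$ with coinfinite image which realise the action of $G$.
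\end{lem}
\begin{proof}
    The homomorphism $G \to \Aut(P)_{\{A\}}$ is continuous, and it is surjective by (R2). By (R1), each neighbourhood of the identity in $G$ contains the stabiliser of a point of $P$. So the homomorphism is injective and has continuous inverse. Composing the inclusion of $A$ with an isomorphism $P \to M$ gives an embedding realising the action. By (R3) and Lemma \ref{l: graphs}, we obtain $2^{\aleph_0}$ conjugacy classes.
\end{proof}

\textbf{From now on we fix a coding graph $\Gamma$, and write $S$ for its set of edges.} To check that $P \cong M$ we always use the extension property: a countable structure whose finite substructures embed in $M$ is isomorphic to $M$ if it realises every one-point extension in $\Age(M)$ of each of its finite substructures.

\section{Invariant downward-closed sets} \label{s: U}

For a subset $Q$ of a poset, let $Q^-$ be the set of points $\leq$ some element of $Q$, and define $Q^+$ dually. We write $w^-$ for $\{w\}^-$. A downward-closed set $U$ is \emph{finitely generated} if $U = F^-$ for some finite $F$.

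The following is a reformulation of \cite[Lemma 3.4 and Proposition 3.7]{KSW25}. We include a proof for completeness.

\begin{lem} \label{l: U}
    Let $A$ be an infinite poset. Then $A$ or its opposite $A^\op$ contains an $\Aut(A)$-invariant downward-closed set which is not finitely generated.
\end{lem}
\begin{proof}
    The height of $a \in A$ is the supremum of those $k$ for which there is a chain $a_0 < \cdots < a_k = a$. Let $A_k$ be the set of points of height $k$. If some $A_k$ is infinite, take $A_0 \cup \cdots \cup A_k$, which has infinitely many maximal elements.

    Suppose then that all $A_k$ are finite, and let $U = \bigcup_{k < \omega} A_k$. If $U$ is infinite, then the heights in $U$ are unbounded, so $U$ is not finitely generated. If $U$ is finite, then $A \setminus U$ is non-empty and upward-closed. It has no minimal element, since such an element would have finite height. So it is a downward-closed subset of $A^\op$ which is not finitely generated.
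\end{proof}

\section{The main construction} \label{s: main}

In this section we prove:

\begin{thm} \label{t: poset}
    Let $M$ be the generic poset, let $G$ be a closed subgroup of $S_\infty$, and let $A$ be an infinite $G$-poset. Then there are $2^{\aleph_0}$ pairwise non-conjugate embeddings $A \to M$ with coinfinite image, each realising the action of $G$ on $A$.
\end{thm}

Since $M \cong M^\op$, we may replace $A$ by $A^\op$. \textbf{By Lemma \ref{l: U}, we may thus fix an $\Aut(A)$-invariant downward-closed set $U \sub A$ which is not finitely generated.}

\subsection{The chain of extensions}

\begin{defn}
    Let $B_0 = A \sqcup S \sqcup X$. We extend the order of $A$ by the following relations and no others:
    \begin{itemize}
        \item $u < s$ and $u < x$ for all $u \in U$, $s \in S$, $x \in X$;
        \item $s < x$ whenever the vertex $x$ is an endpoint of the edge $s$.
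    \end{itemize}
    As $U$ is downward-closed and invariant, $B_0$ is a $G$-poset. The elements of $X$ are maximal in $B_0$, and each lies above infinitely many elements of $S$.
\end{defn}

\begin{defn} \label{d: K}
    Let $B$ be a $G$-poset. We form $K(B)$ by adding a new point $e(L, R)$ for each pair of finite, possibly empty, sets $L, R \sub B$ with $L < R$. For $b \in B$, put $b < e(L, R)$ if $b \in L^-$, and $e(L, R) < b$ if $b \in R^+$. For new points $e, e'$, put $e < e'$ if $e < b < e'$ for some $b \in B$. Let $g \cdot e(L, R) = e(gL, gR)$.
\end{defn}

This is the usual amalgam of posets over $B$, and it is a $G$-poset. It realises each one-point extension of each $F \fin B$: take $L$ and $R$ to be the sets of elements of $F$ below and above the extension point.

Partition $\N$ into infinite sets $N_{n, i}$ ($n, i \in \N$). For $x = (y, i) \in X$ let $D_{n, x} = \{y\} \times N_{n, i}$. The sets $D_{n, x}$ are pairwise disjoint infinite subsets of $X$, and $gD_{n, x} = D_{n, gx}$.

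\begin{defn} \label{d: chain}
    Given $B_n$, use Lemma \ref{l: cover} to choose an equivariant surjection $\pi_n : X_n \to B_n$ with $X_n \sub X$ invariant. We form $B_{n+1}$ from $K(B_n)$ by adding a new maximal point $c_{n, x}$ for each $x \in X_n$. The points strictly below $c_{n, x}$ are the elements of
    \[ (D_{n, x} \cup \{\pi_n(x)\})^-, \]
    with the closure taken in $K(B_n)$. Let $g \cdot c_{n, x} = c_{n, gx}$. We call $c = c_{n, x}$ a \emph{code point}, and write $D(c) = D_{n, x}$ and $\pi(c) = \pi_n(x)$.

    Let $P = \bigcup_{n < \omega} B_n$.
\end{defn}

Then $P$ is a $G$-poset with the extension property, so $P \cong M$.

\subsection{Recognising the graph and the code points}

\begin{lem} \label{l: trace}
    For each $w \in P$ there are $F \fin B_0$ and a finite set $C$ of code points such that $F \cup C \sub w^-$ and
    \[ w^- \cap B_0 = \Big(F \cup \bigcup_{c \in C} D(c)\Big)^- \cap B_0. \]
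\end{lem}
\begin{proof}
    We use induction on the stage at which $w$ is added. For $w \in B_0$, take $F = \{w\}$ and $C = \emp$. For $w = e(L, R)$, take the unions of the sets already found for the elements of $L$. For a code point $w$, take the sets found for $\pi(w)$ and add $w$ to $C$.
\end{proof}

\begin{lem} \label{l: recognise}
    The following hold in $P$.
    \begin{enumerate}[label=(\roman*)]
        \item $S$ is the set of minimal upper bounds of $U$ which do not belong to $A$.
        \item $X$ is the set of minimal elements of $\{w \in P \mid w^- \cap S \text{ is infinite}\}$. Two distinct elements of $X$ are adjacent in $\Gamma$ if and only if they have a common lower bound in $S$.
        \item Each code point $c$ is the least upper bound of $D(c)$.
    \end{enumerate}
\end{lem}
\begin{proof}
    For each point $w$ considered, let $F$ and $C$ be as in Lemma \ref{l: trace}. Note that $C = \emp$ if $w \notin X^+$.

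    (i): Each $s \in S$ is an upper bound of $U$. Suppose that $w < s$ is another. Then $w \notin X^+$, so $U \sub F^-$. The elements of $B_0$ strictly below $s$ are those of $U$, so $F \sub U$. Hence $U$ is finitely generated, a contradiction.

    Conversely, suppose that $w \notin A \cup S$ is a minimal upper bound of $U$. By minimality $w \notin S^+$, and so $w \notin X^+$. Thus $w \notin B_0$, which gives $F < w$, and $C = \emp$, which gives $U \sub F^-$. By the extension property there is $w'$ with $F < w' < w$. This is a smaller upper bound of $U$, a contradiction.

    (ii): The set $X$ is an antichain, and its elements lie above infinitely many points of $S$. If $w \notin X^+$, then $C = \emp$ and $F \sub A \cup S$, so $w^- \cap S = F \cap S$ is finite. This proves the first statement. The second holds by the definition of $B_0$.

    (iii): Certainly $c$ is an upper bound of $D(c)$. Let $w$ be any upper bound. As the elements of $X$ are maximal in $B_0$, we have
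    \[ D(c) \sub w^- \cap X = (F \cap X) \cup \bigcup_{c' \in C} D(c'). \]
    The set $D(c)$ is infinite and is disjoint from $D(c')$ for $c' \neq c$. So $c \in C$, and hence $c \leq w$.
\end{proof}

The last step of the next proof plays the role of \cite[Lemma 5.5]{KSW25}.

\begin{lem} \label{l: rigid}
    If $h \in \Aut(P)$ fixes $X$ pointwise, then $h$ is the identity.
\end{lem}
\begin{proof}
    By Lemma \ref{l: recognise}(iii), $h$ fixes every code point.

    Let $w \in P \setminus X^-$. Then $h(w) \notin X^-$ as well. Choose $n$ with $w, h(w) \in B_n$, and code points $c, c' \in B_{n+1} \setminus B_n$ with $\pi(c) = w$ and $\pi(c') = h(w)$. From $w < c$ we get $h(w) < c$. As $h(w) \notin D(c)^-$, this forces $h(w) \leq w$. Likewise $h(w) < c'$ gives $w < c'$, and so $w \leq h(w)$. Thus $h$ fixes $P \setminus X^-$ pointwise.

    Now let $v \in P$ be arbitrary, and choose $n$ with $v, h(v) \in B_n$. The point $w = e(\{v\}, \emp)$ of $K(B_n)$ is maximal in $K(B_n)$, so $w \notin X^-$ and $h(w) = w$. From $v < w$ we get $h(v) < w$, that is, $h(v) \leq v$. The same argument with $e(\{h(v)\}, \emp)$ gives $v \leq h(v)$.
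\end{proof}

\subsection{The main theorem}

\begin{proof}[Proof of Theorem \ref{t: poset}]
    We apply Lemma \ref{l: criterion}. As $X \sub P \setminus A$, the set $A$ is coinfinite and (R1) holds.

    The set $U$ is invariant under all of $\Aut(A)$. So Lemma \ref{l: recognise}(i),(ii) describes $S$, $X$ and $\Gamma$ in terms of $(P, A)$ alone, by a description which does not depend on $\Gamma$. This gives (R3).

    It also shows that any $h \in \Aut(P)$ preserving $A$ restricts to an automorphism of $\Gamma$. This automorphism is induced by some $g \in G$. Then $g^{-1}h$ fixes $X$ pointwise, and so it is the identity by Lemma \ref{l: rigid}. This gives (R2).
\end{proof}

\begin{rem} \label{r: sharp}
    The theorem fails for finite $A$, since then all embeddings are conjugate and the stabiliser is open in $\Aut(M)$.

    One might also hope for a coinfinite copy of $A$ whose \emph{self-embeddings} all extend uniquely to self-embeddings of $M$. This is impossible when $A \cong M$. Indeed, let $A \subsetneq M$ with $A \cong M$, and let $w \in M \setminus A$. Form $M'$ by adding a point $w'$ which is incomparable to $w$ and is related to all other points just as $w$ is. By universality there is an embedding $j : M' \to A$. Let $i : M \to M'$ send $w$ to $w'$ and fix all other points. Then $j|_M$ and $j \circ i$ are distinct self-embeddings of $M$ which extend the self-embedding $j|_A$ of $A$.
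\end{rem}

\section{The rational Urysohn space} \label{s: metric}

Let $\UQ$ be the \Fr limit of the finite metric spaces with rational distances. All metric spaces in this section have rational distances. We say that $v$ is \emph{between} $u$ and $w$ if $d(u, v) + d(v, w) = d(u, w)$.

\begin{thm} \label{t: metric}
    Let $G$ be a closed subgroup of $S_\infty$, and let $A$ be an infinite $G$-metric space. Then there are $2^{\aleph_0}$ pairwise non-conjugate isometric embeddings $A \to \UQ$ with coinfinite image, each realising the action of $G$ on $A$.
\end{thm}

\subsection{The chain of extensions}

If $A$ has an unbounded orbit, then no extension of $A$ has a $G$-fixed point, whereas $X$ does have such points. We therefore attach a copy of $\Gamma$ over each point of $A$. Fix an equivariant surjection $\pi : X' \to A$ as in Lemma \ref{l: cover}.

\begin{defn}
    Let $B_0 = A \sqcup (A \times X)$ with the diagonal action, and let $p \mapsto \bar{p}$ be the projection $B_0 \to A$. Define a symmetric function $\delta$ on $B_0$, vanishing on the diagonal and on $A \times A$, as follows. For $b \in A$ and $(a, x) \neq (a', x')$, let
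    \[
    \delta((a, x), b) = \begin{cases} 2 & x \in X',\ \pi(x) = a, \\ 3 & \text{otherwise,} \end{cases}
    \qquad
    \delta((a, x), (a', x')) = \begin{cases} 2 & x = x', \\ 3 & \{x, x'\} \in S, \\ 4 & \text{otherwise.} \end{cases}
    \]
    Then $\delta$ is a pseudometric, because its non-zero values lie in $[2, 4]$ and $\delta(p, b)$ does not depend on $b \in A$. We give $B_0$ the $G$-invariant metric $d(p, q) = d(\bar{p}, \bar{q}) + \delta(p, q)$.
\end{defn}

\begin{lem} \label{l: B0}
    The pair $(B_0, A)$ determines $\Gamma$ up to isomorphism, and every bijective isometry of $B_0$ preserving $A$ is induced by an element of $G$.
\end{lem}
\begin{proof}
    The point $\bar{p}$ is the unique point of $A$ nearest to $p$. So the pair determines the projection and $\delta$. From $\delta$ we recover the partition of $B_0 \setminus A$ into the sets $A \times \{x\}$, and the graph $\Gamma$ on its parts.

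    An isometry $h$ as in the statement therefore satisfies $h(a, x) = (h(a), gx)$ for some $g \in G$ and all $a, x$. Given $a \in A$, choose $x$ with $\pi(x) = a$. As $h$ preserves $\delta$, we have $h(a) = \pi(gx) = ga$.
\end{proof}

Let $\varphi(t) = t + 2 + \frac{1}{1 + t}$ for $t \geq 0$. This function is strictly increasing, $\varphi(0) = 3$, and
\[ t + 2 < \varphi(t) \leq t + 3, \qquad |\varphi(t) - \varphi(t')| < |t - t'| \quad \text{for } t \neq t'. \]

\begin{defn}
    Given $B_n$, we form $B_n'$ by adding, for each $y \in B_n$, a set $\{c_{n, y, k} \mid k \in \N\}$ of new points. We call this set the \emph{cluster of level $n$ with centre $y$}. For $z \in B_n$ and $y' \in B_n \setminus \{y\}$, put
    \begin{align*}
        d(c_{n, y, k}, z) &= \varphi(d(y, z)), \\
        d(c_{n, y, k}, c_{n, y', k'}) &= d(y, y') + 4, \\
        d(c_{n, y, k}, c_{n, y, k'}) &= \tfrac{1}{n + 2} \min(|k - k'|, 2).
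    \end{align*}
    Let $g \cdot c_{n, y, k} = c_{n, gy, k}$.
\end{defn}

This is a metric. For triangles with at least one vertex in $B_n$, use the two inequalities
\[ |\varphi(d(y, z)) - \varphi(d(y', z'))| \leq d(y, y') + d(z, z'), \qquad \varphi(t) > t + 2, \]
together with the fact that clusters have diameter at most $1$. For triangles of new points the triangle inequality is immediate.

We obtain $B_{n+1}$ from $B_n'$ by Kat\v{e}tov's construction (\cite{Kat88}), which we recall. A function $p$ from a metric space to $\Q_{>0}$ is \emph{Kat\v{e}tov} if $|p(u) - p(v)| \leq d(u, v) \leq p(u) + p(v)$ for all $u, v$. A finite non-empty set $F$ \emph{supports} $p$ if $p(z) = \min_{v \in F} (p(v) + d(v, z))$ for all $z$. For each finitely supported \Ka function $p$ on $B_n'$, add exactly one new point $e_p$. Put $d(e_p, z) = p(z)$ for $z \in B_n'$, and $d(e_p, e_q) = \min_{z \in B_n'} (p(z) + q(z))$ for $p \neq q$; this minimum is attained on any support of $p$. We call the $e_p$ \emph{\Ka points}, and let $G$ act on them by translating $p$.

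Let $P = \bigcup_{n < \omega} B_n$. This is a $G$-metric space. Each \Ka function on a finite subset of $B_n'$ extends to one supported on that subset, so $P \cong \UQ$.

\subsection{Recognising the layers}

Let $C$ be the union of all clusters.

\begin{lem} \label{l: C}
    A point $w \in P \setminus A$ lies outside $C$ if and only if there is $F \fin P \setminus \{w\}$ such that, for each $a \in A$, some point of $F$ is between $w$ and $a$.
\end{lem}
\begin{proof}
    For $w \in A \times X$ take $F = \{\bar{w}\}$, and for a \Ka point take a support.

    Now let $c$ lie in the cluster of level $n$ with centre $y$. As $A$ is infinite, it is enough to show that each $v \in P \setminus \{c\}$ is between $c$ and $a$ for only finitely many $a \in A$. We use induction on the stage at which $v$ is added.
    \begin{itemize}
        \item Let $v \in B_n$. For $a \neq v$, the strict Lipschitz inequality gives $d(c, a) < d(c, v) + d(v, a)$.
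        \item Let $v$ lie in the same cluster as $c$. Then $d(v, a) = d(c, a)$, so $v$ is not between $c$ and $a$.
        \item Let $v$ lie in another cluster of level $n$, with centre $y'$. Then
        \[ d(c, v) + d(v, a) > d(y, y') + d(y', a) + 6 > d(c, a). \]
        \item Let $v$ lie in a cluster of higher level, with centre $z$. Then
        \[ d(c, v) + d(v, a) > d(c, z) + d(z, a) + 4 > d(c, a). \]
        \item Let $v \notin B_n'$ be a \Ka point with support $F$, and suppose that $v$ is between $c$ and $a$. Some $v' \in F$ is between $v$ and $a$, so $d(c, a) = d(c, v) + d(v, v') + d(v', a)$. Hence $v' \neq c$, and $v'$ is between $c$ and $a$. By induction this leaves finitely many possibilities for $a$. \qedhere
    \end{itemize}
\end{proof}

\begin{lem} \label{l: centre}
    The centre $y$ of a cluster $Z$ is the only point of $P$ at distance exactly $3$ from every point of $Z$.
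\end{lem}
\begin{proof}
    Say that $c \in Z$ is \emph{near} $w$ if $d(w, c) \leq 3$ and no point of $Z \setminus \{c\}$ is between $w$ and $c$. If $w$ is at distance $3$ from all of $Z$, as $y$ is, then every point of $Z$ is near $w$. We show by induction that only finitely many points of $Z$ are near any given $w \neq y$.

    Let $n$ be the level of $Z$. If $w \in Z$, then only $w$ is near $w$. If $w \in B_n' \setminus (Z \cup \{y\})$, then $d(w, c) > 3$ for all $c \in Z$. If $w$ lies in a cluster of higher level, then $d(w, c) > 3$ unless $c$ is the centre of that cluster.

    Finally, let $w \notin B_n'$ be a \Ka point with support $F$, and let $c$ be near $w$. Choose $v \in F$ between $w$ and $c$. Then $d(v, c) < 3$, so $v \neq y$. Any point between $v$ and $c$ is also between $w$ and $c$, so $c$ is near $v$. Now apply the induction hypothesis to the points of $F \setminus \{y\}$.
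\end{proof}

\begin{proof}[Proof of Theorem \ref{t: metric}]
    We apply Lemma \ref{l: criterion}. The points $(a, x)$ show that $A$ is coinfinite and that (R1) holds.

    By Lemma \ref{l: C}, the pair $(P, A)$ determines $C$. Two points of $C$ lie in the same cluster if and only if their distance is at most $1$, and a cluster has level $n$ if and only if its least non-zero distance is $\frac{1}{n+2}$. By Lemma \ref{l: centre}, the pair also determines each $B_n$, as the set of centres of clusters of level $n$. Together with Lemma \ref{l: B0}, this gives (R3).

    Let $h \in \Aut(P)$ preserve $A$. Then $h$ preserves each $B_n$ and each $B_n'$. By Lemma \ref{l: B0}, after composing with an element of $G$ we may assume that $h$ fixes $B_0$ pointwise. Suppose that $h$ fixes $B_n$ pointwise. Then it preserves each cluster of level $n$. The pairs at least distance in a cluster form a one-way infinite path, which is rigid, so $h$ fixes $B_n'$ pointwise. Distinct points of $B_{n+1} \setminus B_n'$ have distinct distance functions on $B_n'$, so $h$ fixes $B_{n+1}$ pointwise. By induction $h$ is the identity, and (R2) holds.
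\end{proof}

\section{Free amalgamation and order expansions} \label{s: free}

\begin{thm} \label{t: free}
    Let $M$ be a non-trivial transitive \Fr structure with free amalgamation in a countable relational language. Suppose that either
    \begin{enumerate}[label=(\roman*)]
        \item $N = M$ and $G$ is a closed subgroup of $S_\infty$, or
        \item $N = M^<$ and $G$ is a closed group of automorphisms of a countably infinite linear order.
    \end{enumerate}
    Let $A$ be an infinite $G$-structure embeddable in $N$. Then there are $2^{\aleph_0}$ pairwise non-conjugate embeddings $A \to N$ with coinfinite image, each realising the action of $G$ on $A$.
\end{thm}

We give the construction for (i), and add the order at the end. A \emph{link} in a structure is a set with at least two elements which is the set of entries of a tuple satisfying some relation. A finite structure is \emph{irreducible} if any two distinct points of it lie in a common link. A finite structure which is not irreducible is a free amalgam of two proper substructures. Hence a finite structure lies in $\Age(M)$ if all its irreducible substructures do.

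Let $r \geq 2$ be the least size of a link in $M$, and fix an enumerated substructure $E$ of $M$ whose domain is a link of size $r$. By transitivity and the choice of $r$, any bijection between substructures of $M$ of size less than $r$ is an isomorphism. All points added below are given the unique one-point structure in $\Age(M)$.

\subsection{The chain of extensions}

\begin{defn}
    Form $T$ from $X \sqcup S$ as follows. For each edge $s \in S$ and each endpoint $x$ of $s$, add $r - 2$ new points, and place a copy of $E$ on $x$, $s$ and these new points, in that order. There are no other links. Let $B_0$ be the disjoint union of $A$ and $T$, with no links between them.
\end{defn}

This is naturally a $G$-structure. The irreducible substructures of $T$ are single points and the copies of $E$, so all finite substructures of $B_0$ lie in $\Age(M)$. In $T$, a point of $X$ lies in infinitely many links, a point of $S$ lies in two, and any other point lies in one. So the structure $T$ determines $X$, $S$ and $\Gamma$.

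We build $G$-structures $B_0 \sub B_1 \sub \cdots$, adding one orbit at each stage. Each point $y \in B_{n+1} \setminus B_n$ will have a \emph{support} $\sigma(y) \fin B_n$, with $\sigma(gy) = g\sigma(y)$, such that
\begin{equation} \label{e: support}
    \text{every link of $B_{n+1}$ containing $y$ is a subset of $\sigma(y) \cup \{y\}$.} \tag{$\ast$}
\end{equation}

Suppose that we are given $B_n$, a set $F \fin B_n$ and a one-point extension $F \cup \{e\} \in \Age(M)$ to be realised. Let
\[ F^* = F \cup \bigcup_{y \in F \setminus B_0} \sigma(y). \]
We choose two further sets.
\begin{itemize}
    \item If $e$ lies in no link of $(F \cap A) \cup \{e\}$, choose $I \sub A \setminus F^*$ with $|I| = r - 1$. Otherwise let $I = \emp$.
    \item Call an orbit of $G$ on $X$ \emph{used} if it meets $F$, or meets $\sigma(y)$ for some $y \in B_n \setminus B_0$, or contains an endpoint of an edge in $F \cap S$. Only finitely many orbits are used. Choose $J = \{v_1, \ldots, v_{r-1}\} \sub X$ with its points in distinct unused orbits. Choose $v_1$ last, so that $\St(v_1)$ fixes $F \cup I \cup J$ pointwise. This is possible because $X = Y \times \N$.
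\end{itemize}
Let $\sigma(e) = F \cup I \cup J$. Define a structure $Q$ on $\sigma(e) \cup \{e\}$ by taking the structure induced by $B_n$ on $\sigma(e)$, the given structure on $F \cup \{e\}$, a copy of $E$ on $J \cup \{e\}$, and a copy of $E$ on $I \cup \{e\}$ if $I \neq \emp$. There are no other links.

\begin{lem}
    $Q \in \Age(M)$.
\end{lem}
\begin{proof}
    Consider a link of $B_n$ contained in $\sigma(e)$. If it is not contained in $B_0$, then applying \eqref{e: support} to a point of it added last shows that it lies in $F^*$, and so it misses $I \cup J$. If it is contained in $T$, then it consists of an edge in $F \cap S$, an endpoint of that edge and $r - 2$ points outside $X$, so again it misses $I \cup J$. Hence the only link of $Q$ meeting $J$ is $J \cup \{e\}$, and every link of $Q$ meeting $I$ lies in $A \cup \{e\}$.

    Let $Q'$ be an irreducible substructure of $Q$. If $e \notin Q'$ or $Q' \sub F \cup \{e\}$, then $Q' \in \Age(M)$. If $Q'$ meets $J$, then $Q' \sub J \cup \{e\}$. In the remaining case $Q'$ contains $e$ and meets $I$, so $Q' \sub A \cup \{e\}$. As $I \neq \emp$, the only link of $Q$ inside $A \cup \{e\}$ which contains $e$ is $I \cup \{e\}$. Thus $Q' \sub I \cup \{e\}$. In all cases $Q' \in \Age(M)$.
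\end{proof}

To form $B_{n+1}$, add a point $e_v$ for each $v$ in the orbit $Gv_1$. Let $\sigma(e_{gv_1}) = g\sigma(e)$, and give $g\sigma(e) \cup \{e_{gv_1}\}$ the structure transported from $Q$ by $g$. Add no other links, and let $g \cdot e_v = e_{gv}$. This is well defined because $\St(v_1)$ fixes $\sigma(e)$ pointwise. Condition \eqref{e: support} holds, and by free amalgamation all finite substructures of $B_{n+1}$ lie in $\Age(M)$. The point $e_{v_1}$ realises the given extension of $F$.

There are countably many extensions to consider, so we can schedule them in such a way that $P = \bigcup_{n < \omega} B_n$ realises every one-point extension of every finite substructure \emph{by a point outside $B_0$}. In particular $P \cong M$.

\subsection{Proof of the theorem}

\begin{proof}[Proof of Theorem \ref{t: free}]
    (i): We apply Lemma \ref{l: criterion}. As $X \sub P \setminus A$, the set $A$ is coinfinite and (R1) holds. By the choice of $I$, every $w \in P \setminus B_0$ lies in a link contained in $A \cup \{w\}$. No point of $T$ has this property. So $(P, A)$ determines $T$, and hence $\Gamma$. This gives (R3).

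    Let $h \in \Aut(P)$ preserve $A$. Then $h$ preserves $T$ and acts on $X$ as an automorphism of $\Gamma$. After composing with an element of $G$, we may assume that $h$ fixes $X$ pointwise. We show that $h$ is the identity.

    First let $w \in P \setminus B_0$ and $w' = h(w)$; then $w' \notin B_0$. Replacing $h$ by $h^{-1}$ and exchanging $w, w'$ if necessary, we may assume that $w'$ is added no later than $w$. Write $w = e_v$. There is $J' \sub X$ containing $v$ such that $J' \cup \{w\}$ is a link. Then $J' \cup \{w'\}$ is also a link, so $v \in \sigma(w')$ by \eqref{e: support}. The orbit of $v$ was unused when $w$ was added, so $w'$ is added at the same stage as $w$, say $w' = e_{v'}$. By the choice of $J$ we have $\sigma(e_{v'}) \cap Gv = \{v'\}$. Thus $v = v'$ and $w = w'$.

    Now suppose that $y \in B_0$ and $h(y) \neq y$. Take the free amalgam of $E$ and $\{y, h(y)\}$, identifying a point of $E$ with $y$, and realise it over $\{y, h(y)\}$ one point at a time using points outside $B_0$. We obtain $W \sub P \setminus B_0$ such that $W \cup \{y\}$ is a link and $W \cup \{h(y)\}$ is not. This is impossible, as $h$ fixes $W$ pointwise. So (R2) holds.

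    (ii): Take $\Omega$ to be the given linear order. Ordering tuples by length and then lexicographically gives $G$-invariant linear orders on $Y$ and on $X$. Writing each edge as an increasing pair gives one on $S$. The other points of $T$ are indexed by triples $(x, s, i)$ with $3 \leq i \leq r$, and we order these lexicographically. Placing $A$, $X$, $S$ and the other points of $T$ one after another, we obtain a $G$-invariant linear order on $B_0$ extending that of $A$.

    Run the same construction, now scheduling all one-point extensions $F \cup \{e\}$ in $\Age(M^<)$. Links refer to the language of $M$ only. If $e$ is below all of $F$, place all the new points below $B_n$. Otherwise, let $b$ be the greatest element of $F$ below $e$, and place $e_{gv_1}$ in the cut of $B_n$ immediately above $gb$. This is well defined, as $\St(v_1)$ fixes $b$. Order new points $e_v$ in the same cut according to the order of their indices $v$ in $X$. The resulting order on $B_{n+1}$ is $G$-invariant, and $e_{v_1}$ realises the ordered extension. So $P \cong M^<$.

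    The proof of (i) applies to the reduct of $P$ to the language of $M$, and gives (R1)--(R3) for this reduct. These conditions then hold for $P$ as well.
\end{proof}

\end{document}
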